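\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\Simples}{\mathcal{D}}
\newcommand{\pSimples}{\mathcal{D}^{\circ}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\PSeq}{\mathrm{PSeq}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\prefix}{\preccurlyeq}
\newcommand{\ldot}{\mathbin{.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On bounding the penetration distance in Garside monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
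Gebhardt and Tawn proved that penetration sequences have a smaller exponential
growth rate than normal forms in every Garside monoid whose normal form acceptor
is strongly connected. They also proved that the acceptor of an irreducible Artin
monoid of spherical type is strongly connected with diameter at most five, and
deduced that the expected penetration distance in these monoids is bounded.

We give short proofs of these results. A single injection yields both the gap
between the growth rates and an explicit bound on the expectation, without
Perron--Frobenius theory. The bound on the diameter comes from one line in the
reflection arrangement, without the classification of finite Coxeter groups and
without computation.
\end{abstract}

\section{Introduction}

When a braid in normal form is multiplied on the right by a generator, a change
travels leftwards through its factors. Thurston observed in experiments that, up
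to conjugation by the half-twist, this change tends to die out
quickly~\cite[Chapter~9]{Epstein}. Gebhardt and Tawn called the number of affected
factors the \emph{penetration distance}. They showed that its expectation in a
Garside monoid is bounded if the growth rate~$\alpha$ of the so-called penetration
sequences is less than the growth rate~$\beta$ of the normal
forms~\cite[Theorem~4.7]{GT14}.

The main result of their subsequent paper~\cite{GT16} has two parts. The first is
that $\alpha<\beta$ holds whenever the acceptor~$\Gamma$ of the normal forms is
strongly connected. Its proof lifts a Perron--Frobenius eigenvector of~$\Gamma$ to
an enlargement of the acceptor of penetration sequences, and then applies a minimax
formula for the spectral radius. The second is that $\Gamma$ is strongly connected,
with diameter at most~$5$, for irreducible Artin monoids of spherical type. Its
proof runs through the classification in ten cases, using permutations or signed
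permutations for the classical types and computations for the exceptional ones.
\medskip

The second part has a longer history. Strong connectedness of~$\Gamma$, which is
also known as the Charney graph, was proved by
Bestvina~\cite[Proposition~4.9]{Bestvina}, and it was extended to all irreducible
Artin monoids by Abbes, Gou\"ezel, Jug\'e and Mairesse~\cite[Theorem~2.12]{AGJM}.
Neither statement includes a bound on the diameter. For braids, the bound~$5$ is
due to Caruso~\cite[Lemma~3.4]{Caruso}.
\medskip

Here we prove each part by one short argument. For the first part, we insert a few
letters into a normal form so that the change stops exactly at the place of
insertion. This place can then be read off from the new word, so the operation is
injective. The resulting inequality gives $\alpha<\beta$, and it bounds the
expectation directly. The observation that a suitable letter stops the change is
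taken from the proof in~\cite{GT16}; the blocking braids of Caruso and
Wiest~\cite{CarusoWiest} serve a similar purpose. The count is in the spirit of the
classical first-occurrence decompositions of words, as in~\cite{GuibasOdlyzko}.

For the second part, we keep the shape of Caruso's connecting word, as Gebhardt and
Tawn do. The difficulty lies in finding its two middle letters. We obtain them for
all types at once, by attaching a root to each edge of the Coxeter graph and moving
the line orthogonal to these roots into the fundamental chamber.

The proofs rely only on textbook facts about normal forms and root systems, and on
no result of the papers discussed above. We do not revisit the further results
of~\cite{GT16}, such as those on Zappa--Sz\'ep products or the exact diameters for
individual types.
\medskip

Section~\ref{S:Background} collects the definitions and the facts that we use.
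Section~\ref{S:Growth} treats arbitrary Garside monoids, and Section~\ref{S:Artin}
treats Artin monoids of spherical type.

\section{Background}\label{S:Background}

\subsection{Garside monoids and normal forms}

The material of this subsection can be found in~\cite{GarsideBook}.

A \emph{Garside monoid} is a cancellative atomic monoid~$M$ that is a lattice under
both left and right divisibility, together with an element~$\Delta$ whose left and
right divisors form one and the same finite generating set~$\Simples$. We write
$\prefix$ for left divisibility and $\wedge$ for the corresponding meet. The monoid
embeds in its group of fractions, and $\Delta M=M\Delta$. The elements
of~$\Simples$ are called \emph{simple}, and those of
$\pSimples=\Simples\setminus\{\id,\Delta\}$ \emph{proper}. If
$\pSimples\ne\varnothing$, then $\pSimples$ contains the set~$\Atoms$ of atoms.

For $s\in\Simples$, define $\partial s\in\Simples$ by $s\,\partial s=\Delta$. Left
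multiplication preserves meets and $\partial s\prefix\Delta$, so
\begin{equation}\label{E:Head}
  \Delta\wedge sg \;=\; s\,\bigl(\partial s\wedge(\Delta\wedge g)\bigr)
  \qquad (s\in\Simples,\ g\in M).
\end{equation}
For $s,t\in\Simples$, we write $s|t$ if $\partial s\wedge t=\id$. Every $x\in M$ is
in a unique way a product $x_1\cdots x_k$ of non-trivial simple elements with
$x_1|\cdots|x_k$. This is the \emph{normal form} of~$x$, and it satisfies
$x\wedge\Delta^i=x_1\cdots x_i$ for $0\le i\le k$. The largest~$r$ with
$\Delta^r\prefix x$ is denoted by $\inf(x)$; one has $\inf(x\Delta)=\inf(x)+1$.

\begin{notation}
Let $\calL$ be the set of words over~$\pSimples$ that are in normal form, including
the empty word, and let $\calL^{(k)}$ consist of those of length~$k$. Put
$\ell_k=|\calL^{(k)}|$ and $N=|\pSimples|$, so that $\ell_{k+1}\le N\ell_k$. We
identify a word in~$\calL$ with the element of~$M$ that it represents. A dot
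denotes concatenation of words, and a \emph{tail} of a word is a possibly empty
final segment.
\end{notation}

\begin{definition}\label{D:Connected}
The \emph{acceptor}~$\Gamma$ is the directed graph on~$\pSimples$ with an edge
$s\to t$ whenever $s|t$. We call it \emph{strongly connected} if it is non-empty
and there is an integer~$d$ such that, for all $s,t\in\pSimples$, some path
from~$s$ to~$t$ has at least one and at most~$d$ edges.
\end{definition}

\begin{remark}
In~\cite{GT16}, a proper simple element is called \emph{essential} if it occurs in
words of~$\calL$ arbitrarily far from both ends. The language~$\calL$ is
\emph{essentially transitive} if essential elements exist and each can be reached
from each other by a path of essential elements, and \emph{essentially
$d$-transitive} if at most~$d$ edges are needed. Thus $\Gamma$ is strongly
connected precisely when all proper simple elements are essential and $\calL$ is
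essentially transitive. This is the hypothesis under which $\alpha<\beta$ is proved
there.
\end{remark}

\subsection{Artin monoids and root systems}

Let $W$ be a finite Coxeter group with set of simple reflections~$\Atoms$ and
longest element~$w_0$, and let $m_{ab}$ be the order of~$ab$. The \emph{Coxeter
graph} has vertex set~$\Atoms$ and an edge $\{a,b\}$ whenever $m_{ab}\ge3$. The
associated \emph{Artin monoid of spherical type} is generated by~$\Atoms$ subject
to the braid relations $aba\cdots=bab\cdots$, with $m_{ab}$ letters on each side.
It is called \emph{irreducible} if the Coxeter graph is connected.

This monoid is a Garside monoid~\cite[Chapter~IX]{GarsideBook}. Reduced words
identify~$\Simples$ with~$W$, in such a way that $\Delta=w_0$ and
$\partial w=w^{-1}w_0$. The atoms that divide $w\in W$ on the left form its left
descent set~$S(w)$, and those that divide it on the right form its right descent
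set $F(w)=S(w^{-1})$. The element~$w$ is proper if and only if
$\varnothing\ne S(w)\ne\Atoms$.

The group~$W$ acts orthogonally on a Euclidean space~$V$ with a basis
$(e_a)_{a\in\Atoms}$ satisfying $\langle e_a,e_b\rangle=-\cos(\pi/m_{ab})$, where
$a$ acts as the reflection $v\mapsto v-2\langle v,e_a\rangle e_a$. The vectors
$we_a$ are the \emph{roots}. A vector~$\lambda$ is \emph{dominant} if
$\langle\lambda,e_a\rangle\ge0$ for all $a\in\Atoms$. We use the following
facts~\cite[Chapter~1]{Humphreys}.
\begin{itemize}\itemsep0em
\item[(R1)] The coefficients of a root in the basis $(e_a)$ are all non-negative or
  all non-positive. The root is called positive or negative accordingly.
\item[(R2)] One has $a\in F(w)$ if and only if the root $we_a$ is negative.
\item[(R3)] There is an involution $a\mapsto\bar a$ of~$\Atoms$ with
  $w_0e_a=-e_{\bar a}$.
\item[(R4)] Every $W$-orbit in~$V$ contains a dominant vector.
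\end{itemize}
From (R2) and (R3) one obtains
\begin{equation}\label{E:Complement}
  S(\partial w)=\Atoms\setminus F(w)
  \qquad\text{and}\qquad
  F(\partial w)=\Atoms\setminus\{\bar a: a\in S(w)\}.
\end{equation}
As $\partial s\wedge t=\id$ means that $S(\partial s)$ and $S(t)$ are disjoint, it
follows that
\begin{equation}\label{E:Normal}
  s|t \iff F(s)\supseteq S(t).
\end{equation}
Finally, the Coxeter graph has no cycles: the sum of the vectors~$e_a$ over a cycle
with $r$ vertices would be non-zero and have squared norm at most
$r-2r\cdot\frac12=0$.

\subsection{Penetration distance and penetration sequences}

The following notions were introduced in~\cite{GT14} for an arbitrary Garside
monoid~$M$.

\begin{definition}
The \emph{penetration distance} of $x\in\calL^{(k)}$ and $y\in M$ is
\[
  \pd(x,y)=k-\max\bigl\{\,i\in\{0,\dots,k\} :
     x\wedge\Delta^i=xy\Delta^{-\inf(xy)}\wedge\Delta^i\,\bigr\}.
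\]
\end{definition}

\begin{definition}
The set $\PSeq^{(k)}$ of \emph{penetration sequences} of length~$k$ consists of the
words $(s_k,m_k)\ldot\cdots\ldot(s_1,m_1)$ over $\pSimples\times\pSimples$ with
$m_1\prefix\partial s_1$ and
\[
  s_{i+1}|s_i\,,\qquad s_im_i\ne\Delta\,,\qquad
  m_{i+1}=\partial s_{i+1}\wedge s_im_i \qquad (1\le i<k).
\]
\end{definition}

Any block of consecutive letters of a penetration sequence is a penetration
sequence, and likewise for words in~$\calL$. Hence $|\PSeq^{(k)}|$ and $\ell_k$ are
submultiplicative in~$k$. By Fekete's lemma, the \emph{exponential growth rates}
\[
  \alpha=\lim_{k\to\infty}|\PSeq^{(k)}|^{1/k}
  \qquad\text{and}\qquad
  \beta=\lim_{k\to\infty}\ell_k^{1/k}
\]
exist and equal the corresponding infima. In particular,
$\alpha^k\le|\PSeq^{(k)}|$ for $k\ge1$.

\section{Growth rates}\label{S:Growth}

In this section, $M$ is any Garside monoid. We first describe the words through
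which a multiplication propagates completely. Lemma~\ref{L:Translate} relates them
to the notions above, much as in~\cite[Section~4.2]{GT14}, and
Proposition~\ref{P:Injection} counts them.

\begin{definition}
Let $y\in\pSimples$, and put $h_y(w)=\Delta\wedge wy$ for $w\in\calL$. A word
$s_k|\cdots|s_1$ in~$\calL$ is \emph{$y$-penetrable} if
\[
  h_y(s_i\cdots s_1)\notin\{s_i,\Delta\}\qquad\text{for } i=1,\dots,k.
\]
Let $p_k(y)$ be the number of $y$-penetrable words of length~$k$.
\end{definition}

The empty word is $y$-penetrable, and so is every tail of a $y$-penetrable word.
If $w$ is $y$-penetrable, then $h_y(w)$ is proper; for the empty word it
equals~$y$.

\begin{lemma}\label{L:Translate}
For every $k\ge0$, the following hold.
\begin{itemize}\itemsep0em
\item[\textup{(a)}] One has $|\PSeq^{(k+1)}|\le N\sum_{y\in\pSimples}p_k(y)$.
\item[\textup{(b)}] For $x\in\calL^{(k)}$ and $y\in\pSimples$, the number of
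  $y$-penetrable tails of~$x$ is at least $\pd(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given a penetration sequence $(s_{k+1},m_{k+1})\ldot\cdots\ldot(s_1,m_1)$, put
$y=m_1$. Then $h_y(s_1)=s_1m_1$, and induction with~\eqref{E:Head} gives
$h_y(s_i\cdots s_1)=s_im_i$ for all~$i$. So $s_k|\cdots|s_1$ is $y$-penetrable.
This word, together with $y$ and~$s_{k+1}$, determines the sequence.

(b) Suppose that $x=s_k|\cdots|s_1$ has exactly $i$ tails that are $y$-penetrable,
namely those of lengths $0,\dots,i-1$. As $\pd(x,y)\le k$, we may assume $i<k$.
The tail of length~$i$ is the shortest one that is not $y$-penetrable, so
$g=s_i\cdots s_1y$ satisfies $\Delta\wedge g\in\{s_i,\Delta\}$. Put
$z=s_k\cdots s_{i+1}=x\wedge\Delta^{k-i}$, so that $xy=zg$. It suffices to show
\begin{equation}\label{E:Unchanged}
  xy\Delta^{-\inf(xy)}\wedge\Delta^{k-i}=z.
\end{equation}

If $\Delta\wedge g=s_i$, then the normal form of~$xy$ is that of~$z$ followed by
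that of~$g$. Hence $\inf(xy)=0$ and \eqref{E:Unchanged} holds.

If $\Delta\wedge g=\Delta$, then $g\Delta^{-1}\in M$. Since also
$\Delta y^{-1}\in M$, we have $z\prefix xy\Delta^{-1}\prefix x$. As $\inf(x)=0$,
this forces $\inf(xy)=1$, and taking meets with~$\Delta^{k-i}$
gives~\eqref{E:Unchanged}.
\end{proof}

\begin{proposition}\label{P:Injection}
Suppose that $\Gamma$ is strongly connected, let $d$ be as in
Definition~\ref{D:Connected}, and put $C=1+N+\dots+N^{d-1}$. For all
$y\in\pSimples$ and $k\ge0$, one has
\begin{equation}\label{E:Key}
  \sum_{j=0}^k \ell_{k-j}\,p_j(y)\;\le\;C\,\ell_k .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side counts the pairs $(z,w)$ of words in~$\calL$ of total length~$k$
in which $w$ is $y$-penetrable. For each such pair, $h_y(w)$ is a vertex
of~$\Gamma$, so we can choose a word~$b$ with fewer than~$d$ letters such that
$z\ldot b\ldot h_y(w)\in\calL$. If $z$ is empty, we take $b$ to be empty.

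We claim that $z\ldot b\ldot w$ lies in~$\calL$ and has $w$ as its longest
$y$-penetrable tail. This is clear if $z$ is empty. Otherwise, the last letter~$t$
of $z\ldot b$ satisfies $\partial t\wedge h_y(w)=\id$. The first letter of~$w$, if
there is one, is a left divisor of~$h_y(w)$, so $z\ldot b\ldot w\in\calL$.
Moreover, \eqref{E:Head} gives $h_y(t\ldot w)=t$, so no tail longer than~$w$ is
$y$-penetrable.

The word $z\ldot b\ldot w$ therefore determines~$w$. It then determines~$z$ as
well, because the lengths of $z$ and~$w$ add up to~$k$. Hence the number of pairs
is at most $\ell_k+\dots+\ell_{k+d-1}\le C\ell_k$.
\end{proof}

\begin{theorem}[\cite{GT16}]\label{T:Growth}
If the acceptor of a Garside monoid is strongly connected, then $\alpha<\beta$.
\end{theorem}

\begin{proof}
As $\Gamma$ contains a cycle, we have $\beta\ge1$. For $0<\xi<1/\beta$, the sum
$L=\sum_k\ell_k\xi^k$ is finite and positive. Multiplying~\eqref{E:Key} by~$\xi^k$
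and summing over~$k$ gives $L\sum_jp_j(y)\xi^j\le CL$. Cancelling~$L$ and letting
$\xi$ increase to~$1/\beta$, we obtain
\[
  \sum_{j\ge0}p_j(y)\,\beta^{-j}\le C\qquad\text{for every }y\in\pSimples .
\]
In particular, $p_k(y)=o(\beta^k)$. Lemma~\ref{L:Translate}(a) now yields
$\alpha^{k+1}\le|\PSeq^{(k+1)}|=o(\beta^k)$, and so $\alpha<\beta$.
\end{proof}

\begin{corollary}\label{C:Expectation}
In the situation of Proposition~\ref{P:Injection}, let $x$ be uniformly distributed
on~$\calL^{(k)}$. For every~$k$ and every $y\in\pSimples$, the expected value of
$\pd(x,y)$ is at most~$C$. In particular, this bound holds if $y$ is a uniformly
random atom independent of~$x$.
\end{corollary}

\begin{proof}
At most $\ell_{k-j}\,p_j(y)$ words in~$\calL^{(k)}$ have a $y$-penetrable tail of
length~$j$. By Lemma~\ref{L:Translate}(b), the sum of $\pd(x,y)$ over
$x\in\calL^{(k)}$ is thus at most the left-hand side of~\eqref{E:Key}.
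\end{proof}

\section{Artin monoids}\label{S:Artin}

Unless stated otherwise, $M$ is now an irreducible Artin monoid of spherical type
with $n\ge2$ atoms. (With a single atom, there are no proper simple elements.) The
Coxeter graph is a tree, so we can write $\Atoms=I\sqcup J$, where $I$ and~$J$ are
non-empty and every edge joins~$I$ to~$J$. This partition is familiar from the
theory of Coxeter elements~\cite[Section~3.17]{Humphreys}.

The outer letters of our connecting word come from the same elements as
in~\cite{Caruso,GT16}.

\begin{lemma}\label{L:Path}
For all $a,b\in\Atoms$, there is $q_{a,b}\in W$ with $S(q_{a,b})=\{a\}$ and
$F(q_{a,b})=\{b\}$.
\end{lemma}

\begin{proof}
Let $q_{a,b}$ be the product of the vertices along the shortest path from~$a$
to~$b$. No letter of this word is repeated and no two consecutive letters commute,
so no braid relation applies to it. By Tits' theorem, a word can be transformed
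into any reduced word for the same element by applying braid relations and deleting
squares of generators~\cite[Theorem~3.3.1]{BjornerBrenti}. Our word is therefore
the only reduced word for~$q_{a,b}$.
\end{proof}

The middle letters are supplied by the next statement, which replaces the case
analysis of~\cite{GT16}.

\begin{proposition}\label{P:Line}
There are $u_I,u_J\in W$ with $F(u_I)=I$ and $F(u_J)=J$ such that $S(u_I)$ and
$S(u_J)$ each consist of a single atom.
\end{proposition}

\begin{proof}
By symmetry, it is enough to construct $u=u_I$. To each edge $\{a,b\}$, with
$a\in I$ and $b\in J$, attach the root
\[
  r_{ab}=a(e_b)=e_b+c_{ab}\,e_a\,,\qquad\text{where } c_{ab}=2\cos(\pi/m_{ab})>0 .
\]
A vector~$v$ is orthogonal to all these roots if and only if
$\langle v,e_b\rangle=-c_{ab}\langle v,e_a\rangle$ for every edge. The numbers
$\langle v,e_a\rangle$ are coordinates on~$V$. As the graph is a tree, one of them
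can be chosen freely, and it determines the others, with signs alternating along
edges. So the solutions form a line, the roots~$r_{ab}$ span a hyperplane, and
there is a solution~$v$ with
\[
  \langle v,e_a\rangle<0\ \text{ for } a\in I
  \qquad\text{and}\qquad
  \langle v,e_a\rangle>0\ \text{ for } a\in J .
\]

By (R4), we can choose $u\in W$ of minimal length such that $\lambda=uv$ is
dominant. Since $\langle\lambda,ue_a\rangle=\langle v,e_a\rangle$, the root $ue_a$
is negative for $a\in I$ and positive for $a\in J$. Thus $F(u)=I$ by~(R2), and in
particular $u\ne\id$.

Let $K=\{a\in\Atoms:\langle\lambda,e_a\rangle=0\}$. By (R1) and dominance, every
root orthogonal to~$\lambda$ lies in the span of $\{e_a:a\in K\}$. The roots
$ur_{ab}$ are orthogonal to~$\lambda$ and span a hyperplane, so $|K|\ge n-1$. For
$a\in K$ we have $(au)v=a\lambda=\lambda$, so $a\notin S(u)$ by the minimality
of~$u$. Hence $|S(u)|\le1$, and equality holds because $u\ne\id$.
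\end{proof}

\begin{remark}
For the symmetric group, acting by permutation of an orthonormal basis
$(\varepsilon_i)$, the roots attached to the edges are
$\varepsilon_i-\varepsilon_{i+2}$. The entries of~$v$ then alternate between two
values, and sorting them separates the odd positions from the even ones. This
recovers the shuffle used by Caruso.
\end{remark}

\begin{theorem}[\cite{GT16}]\label{T:Artin}
Let $M$ be an Artin monoid of spherical type with at least two atoms.

If $M$ is irreducible, then for all $s,t\in\pSimples$ there are
$x_1,\dots,x_4\in\pSimples$ with $s|x_1|x_2|x_3|x_4|t$. In particular, $\Gamma$ is
strongly connected, every proper simple element is essential, and $\calL$ is
essentially $5$-transitive.

If $M$ is reducible, then $\calL$ is not essentially transitive.
\end{theorem}

\begin{proof}
Let $M$ be irreducible. Choose atoms $a\in F(s)$ and $b\notin S(t)$, and write
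$S(u_I)=\{i\}$ and $S(u_J)=\{j\}$. Lemma~\ref{L:Path}, Proposition~\ref{P:Line}
and~\eqref{E:Complement} give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
  & x_1=q_{a,i} & x_2=u_I & x_3=\partial u_J & x_4=\partial q_{\bar b,\bar\jmath}\\
  \hline
  S & \{a\} & \{i\} & I & \Atoms\setminus\{\bar\jmath\}\\
  F & \{i\} & I & \Atoms\setminus\{\bar\jmath\} & \Atoms\setminus\{b\}
\end{array}
\]
None of these sets is empty or equal to~$\Atoms$, so the four elements are proper.
By~\eqref{E:Normal}, we have $s|x_1|x_2|x_3|x_4|t$.

Now let $M$ be reducible, and let $W'$ be the direct factor of~$W$ generated by one
component~$\Atoms'$ of the Coxeter graph. If $s\in W'$ and $s|t$, then
$S(t)\subseteq F(s)\subseteq\Atoms'$, which forces $t\in W'$. So no path
in~$\Gamma$ leads from an atom in~$\Atoms'$ to an atom outside~$\Atoms'$. Yet every
atom~$a$ is essential, since $a|a$.
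\end{proof}

\begin{corollary}\label{C:Artin}
In every irreducible Artin monoid of spherical type with at least two atoms, one
has $\alpha<\beta$. If $x\in\calL^{(k)}$ and $y\in\Atoms$ are chosen uniformly and
independently, then for every~$k$
\[
  \mathbb{E}\bigl[\pd(x,y)\bigr]\le 1+N+N^2+N^3+N^4,\qquad\text{where } N=|W|-2 .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Artin}, we can apply Theorem~\ref{T:Growth} and
Corollary~\ref{C:Expectation} with $d=5$.
\end{proof}

The answer given in~\cite{GT16} to a question of
Dehornoy~\cite[Question~3.13]{Dehornoy} also follows, with explicit constants.

\begin{corollary}
Let $M$ be as in Corollary~\ref{C:Artin}, let $t\in\pSimples$ and let $k\ge6$. The
proportion of words in~$\calL^{(k)}$ that end in~$t$ is at least~$N^{-5}$. Among
all normal forms of length~$k$, with the letter~$\Delta$ permitted, the proportion
is at least $(N+1)^{-5}$.
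\end{corollary}

\begin{proof}
By Theorem~\ref{T:Artin}, and because $\Delta|s$ for all $s\in\Simples$, every
normal form of length $k-5$ can be extended by five proper letters so as to end
in~$t$. In total it has at most $N^5$, respectively $(N+1)^5$, extensions by five
letters.
\end{proof}

\end{document}
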